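\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cW}{\mathcal W}
\newcommand{\cK}{\mathcal K}
\newcommand{\IH}{\mathit{IH}}
\newcommand{\Ih}{\mathit{Ih}}
\newcommand{\IC}{\mathit{IC}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\st}{\mathrm{st}}

\begin{document}

\title{Degeneration of minimal models in smooth families}
\author{Claude}
\date{Autonomous unpublished manuscript}

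\begin{abstract}
We show that the singularities and the topology of a minimal model are not invariant under smooth deformations of the original variety. In every dimension $n\ge 4$ we construct a smooth projective family whose general fiber has a smooth minimal model and whose special fiber has none. As a corollary, the Betti numbers, the intersection Hodge numbers and the stringy Euler number of the minimal model are not deformation invariants. Furthermore, for $n\ge 6$ the intersection cohomology of the minimal model can have local monodromy of infinite order around a smooth fiber. The same happens for flips of Fano manifolds.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
In 1963 Kodaira \cite{Kod} proved that an exceptional curve of the first kind survives small deformations of a surface. Building on this, Iitaka \cite{Iit} showed that such curves can be contracted in families. Thus, the minimal models of a smooth family of non-ruled surfaces again form a smooth family, and all their topological invariants are deformation invariants of the original surface.

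\medskip
Parts of this picture are known in higher dimensions. Koll\'ar and Mori \cite{KM92} ran the Minimal Model Program (MMP) in families of threefolds. Wi\'sniewski \cite{Wis91} proved that the nef value, which governs the first step of the MMP, is constant in smooth families. By the invariance of plurigenera \cite{Siu} and finite generation \cite{BCHM}, the canonical models of a smooth family of varieties of general type form a flat family. On the other hand, minimal models carry birational invariants which are finer than the plurigenera. Birational smooth minimal models have the same Betti and Hodge numbers \cite{Wang}, \cite{Ito}, and Batyrev's stringy invariants \cite{Bat} play this role in the singular case.

\medskip
This leads to the problem we study. Are these finer invariants, and the existence of a smooth minimal model, preserved by smooth deformations? There are reasons to expect so. A smooth family has no vanishing cycles. Moreover, the familiar degenerations which are birational to smooth families, such as those of surfaces with Du Val singularities, come from crepant contractions, and the MMP performs none of these. To our knowledge, the problem has been open in every dimension $n\ge 4$. We show that the answer is negative in all these dimensions.

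\begin{defn}
A \emph{smooth family} is a smooth projective morphism $\cX\to T$ with connected fibers $X_t$, where $T$ is a Zariski open neighborhood of $0$ in $\mathbb A^1$. A \emph{minimal model} of $X$ is a projective $\QQ$-factorial terminal variety birational to $X$ whose canonical class is nef.
\end{defn}

\begin{thmA}
For every $n\ge 4$ there is a smooth family of $n$-folds of general type such that each fiber $X_t$ has a unique minimal model $Y_t$, which is smooth for $t\ne 0$ and singular for $t=0$. If $n$ is even, there is also a smooth family of Kodaira dimension zero with these properties, in which the $Y_t$ are Calabi--Yau hypersurfaces.
\end{thmA}

In particular, being birational to a manifold with ample or trivial canonical class does not specialize in smooth families. This is in contrast with rationality \cite{KT}.

\medskip\noindent
\textit{Example:} Let $Y_t\subset \PP^5$ be a smooth sextic containing a plane, and let $X_t$ be its blowup along the plane. We will let $Y_t$ acquire $25$ nodes on the plane in such a way that $X_t$ stays smooth. The fourfolds $X_0$ and $X_t$ are diffeomorphic, but the stringy Euler numbers of their minimal models are $2610-\tfrac{50}{3}$ and $2610$.

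\medskip
We write $\IH^*$ for intersection cohomology, $\Ih^{p,q}$ for its Hodge numbers, and $\chi_{\st}$ for the stringy Euler number. In a fixed dimension, these invariants can jump by arbitrarily large amounts.

\begin{thmB}
Let $n\ge 4$ and $M>0$. The family of general type in Theorem A can be chosen so that, for $t\neq 0$,
\begin{align*}
\Ih^{p,q}(Y_t)-\Ih^{p,q}(Y_0)&\ge M \qquad\text{for all } 2\le p,q\le n-2,\\
b_j(Y_t)-b_j(Y_0)&\ge M \qquad\text{for all } 4\le j\le 2n-4,\\
|\chi_{\st}(Y_t)-\chi_{\st}(Y_0)|&\ge M.
\end{align*}
\end{thmB}

In these examples the map from $\cX$ to the family of minimal models is a morphism. The decomposition theorem then makes $\IH^*(Y_t)$ a direct summand of the local system $H^*(X_t)$, so its monodromy around $t=0$ is trivial. One might hope that this weaker form of rigidity always holds. Our last result shows that a single flip destroys it. We call a Jordan block \emph{nontrivial} if it is not the $1\times 1$ identity matrix.

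\begin{thmC}
Let $Z_t\subset \PP^{k-1}$, with $k\ge 3$, be any pencil of hypersurfaces of degree $d\ge 3$ whose general member is smooth. There is a smooth family of varieties of general type, with unique minimal models $Y_t$, such that every nontrivial Jordan block of the monodromy of $H^*(Z_t)$ around $t=0$ occurs in the monodromy of $\IH^*(Y_t)$ around $t=0$.

In particular, the latter monodromy can have infinite order in every dimension $n\ge 6$, and it can have arbitrarily large Jordan blocks as $n$ grows. The same statements hold for smooth families of Fano manifolds $X_t$ of Picard number two, where $Y_t$ is a flip of $X_t$.
\end{thmC}

\medskip
Section \ref{UNIQUE} recalls two standard criteria which let us identify minimal models. Section \ref{NODES} studies blowups of hypersurfaces along linear spaces, and Section \ref{PROOFAB} contains the proofs of Theorem A and Theorem B. Section \ref{FLIP} constructs a family of flips and computes its monodromy. Section \ref{PROOFC} contains the proof of Theorem C. The final section discusses the origin of the two constructions and the cases which remain open. All varieties are complex, and cohomology has rational coefficients.

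\section{Uniqueness of minimal models}\label{UNIQUE}

\noindent
In order to prove that a variety has no smooth minimal model, we must control all of its minimal models. In our examples there is only one.

\begin{lemma}\label{uniq}
Let $Y$ be a minimal model such that either $K_Y$ is ample or $Y$ has Picard number one. Then every minimal model $Y'$ birational to $Y$ is isomorphic to $Y$.
\end{lemma}

\begin{proof}
A birational map $Y'\dashrightarrow Y$ is an isomorphism in codimension one \cite[Theorem 3.52]{KM98}, so corresponding divisors have the same section rings.

If $K_Y$ is ample, then $K_{Y'}$ is nef and big, hence semiample. It defines a small birational morphism $Y'\to Y$, which is an isomorphism because $Y$ is $\QQ$-factorial. If $Y$ has Picard number one, then the transform of an ample divisor $A$ on $Y'$ is big and $\QQ$-Cartier, hence ample. Both varieties are then $\mathrm{Proj}$ of the section ring of $A$.
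\end{proof}

We check factoriality with the following theorem of Grothendieck \cite[XI, Corollaire 3.14]{SGA2}.

\begin{lemma}\label{fact}
A local complete intersection whose singular locus has codimension at least four is normal and locally factorial.
\end{lemma}

\section{Hypersurfaces containing a linear space}\label{NODES}

\noindent
Fix $m\ge 2$ and $d\ge 3$. Let $\Lambda\cong\PP^m$ be the linear subspace of $\PP^{2m+1}$ on which the coordinates $u_0,\dots,u_m$ vanish. Choose general forms $g_1,\dots,g_m,h$ of degree $d-1$ and $c$ of degree $d-2$ on $\PP^{2m+1}$. Then
$$\Sigma=\Lambda\cap\{g_1=\dots=g_m=0\}$$
consists of $N=(d-1)^m$ reduced points, and $c$ and $h$ vanish at none of them.

\begin{defn}\label{defnodes}
Let $V_t\subset \PP^{2m+1}$ be the hypersurface of degree $d$ with equation
$$F_t=u_0(u_0c+th)+u_1g_1+\dots+u_mg_m .$$
Let $\widetilde V_t$ be its strict transform in the blowup $Bl_\Lambda\PP^{2m+1}$.
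\end{defn}

The next proposition says that blowing up $\Lambda$ is a simultaneous resolution of this pencil.

\begin{prop}\label{smoothness}
There is a neighborhood $T$ of $0$ such that the following hold.
\begin{itemize}
\item[(1)] The singular points of $V_0$ are the $N$ points of $\Sigma$, and they are ordinary double points.
\item[(2)] The $\widetilde V_t$, for $t\in T$, form a smooth family.
\item[(3)] $V_t$ is smooth for $t\in T\setminus\{0\}$.
\end{itemize}
\end{prop}

\begin{proof}
(1) The form $F_0$ is a general element of degree $d$ of the ideal $(u_0^2,u_1,\dots,u_m)$. By Bertini's theorem, $V_0$ is smooth outside $\Lambda$. At a point of $\Lambda$ we have
\begin{equation}\label{dF}
dF_t=th\,du_0+g_1\,du_1+\dots+g_m\,du_m .
\end{equation}
Hence $\Sing V_0=\Sigma$. At a point of $\Sigma$, the functions $u_0,\dots,u_m,g_1,\dots,g_m$ are local coordinates and $c$ is a unit. The quadratic part of $F_0=cu_0^2+\sum_{i\ge1} u_ig_i$ is therefore nondegenerate.

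(2) On the blowup write $u_i=s\xi_i$, where $s$ is an equation of the exceptional divisor $\Lambda\times\PP^m$ and $[\xi_0:\dots:\xi_m]\in \PP^m$. Then $F_t=s\widetilde F_t$, where
$$\widetilde F_t=\xi_0(s\xi_0c+th)+\xi_1g_1+\dots+\xi_mg_m .$$
Since $s$ does not divide $\widetilde F_t$, this is the equation of $\widetilde V_t$. Thus, the $\widetilde V_t$ form a flat projective family, and it suffices to show that $\widetilde V_0$ is smooth. By (1), we only need to check this along $s=0$.

The restriction of $\widetilde F_0$ to $\Lambda\times \PP^m$ is $\sum_{i\ge 1}\xi_i\,g_i|_\Lambda$. At a singular point of its zero locus, we have
$$g_1=\dots=g_m=0\qquad\text{and}\qquad \sum_{i\ge 1}\xi_i\,d(g_i|_\Lambda)=0 .$$
Such a point lies over $\Sigma$, where the $d(g_i|_\Lambda)$ are linearly independent. Hence $\xi=[1:0:\dots:0]$. At this point, in the chart $\xi_0=1$, we have $\partial \widetilde F_0/\partial s=c\ne 0$. Therefore $\widetilde V_0$ is smooth.

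(3) By (2), $V_t\setminus\Lambda$ is smooth for $t\in T$. For $t\ne0$, the forms $th,g_1,\dots,g_m$ have no common zero on $\Lambda$. Hence $V_t$ is smooth along $\Lambda$ by \eqref{dF}.
\end{proof}

Let $E(\,\cdot\,)\in\mathbb Z[u,v]$ denote the Hodge--Deligne polynomial.

\begin{lemma}\label{epoly}
For $t\in T\setminus\{0\}$ we have $E(V_t)-E(V_0)=N(uv)^m$.
\end{lemma}

\begin{proof}
Let $D_t\subset\widetilde V_t$ be the preimage of $\Lambda$. It is the divisor $th\xi_0+\sum_{i\ge1} g_i\xi_i=0$ in $\Lambda\times\PP^m$. For $t\ne 0$, it is a Zariski locally trivial $\PP^{m-1}$-bundle over $\Lambda$. For $t=0$, it is such a bundle over $\Lambda\setminus \Sigma$, and its fiber over each point of $\Sigma$ is $\PP^m$. Hence $E(D_0)=E(D_t)+N(uv)^m$. On the other hand,
$$E(\widetilde V_t)=E(V_t)-E(\Lambda)+E(D_t)$$
for all $t\in T$, and the left side is independent of $t$ by Proposition \ref{smoothness}.
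\end{proof}

\section{Proofs of Theorem A and Theorem B}\label{PROOFAB}

\begin{proof}[Proof of Theorem A]
An ordinary double point of dimension $2m$ is resolved by one blowup, whose exceptional quadric has discrepancy $2m-2>0$. Hence $V_t$ is terminal for all $t\in T$. It is locally factorial by Lemma \ref{fact}, it has Picard number one by the Lefschetz theorem, and $K_{V_t}=\OO(d-2m-2)$.

Let $n=2m$ and $d=2m+2$. By Lemma \ref{uniq}, the Calabi--Yau hypersurface $V_t$ is the unique minimal model of $\widetilde V_t$. The second assertion now follows from Proposition \ref{smoothness}.

For the first assertion, take $m=2$ and $d\ge 7$. Let $B=C^{n-4}$, where $C$ is a smooth curve of genus two, and set
\begin{equation}\label{product}
X_t=\widetilde V_t\times B,\qquad Y_t=V_t\times B .
\end{equation}
The $X_t$ form a smooth family. Each $Y_t$ is terminal with ample canonical class, and it is locally factorial by Lemma \ref{fact}. By Lemma \ref{uniq}, it is the unique minimal model of $X_t$. It is singular exactly when $t=0$.
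\end{proof}

\begin{proof}[Proof of Theorem B]
We use the family \eqref{product}, for which $N=(d-1)^2$. The link of an ordinary double point of dimension four is the unit tangent bundle of $S^4$, which is a rational homology sphere. Hence $Y_0$ is a projective rational homology manifold. Its cohomology is pure and equal to $\IH^*(Y_0)$, so its Hodge numbers can be read from $E(Y_0)$. Lemma \ref{epoly} gives $E(Y_t)-E(Y_0)=N(uv)^2E(B)$. Therefore
$$\Ih^{p,q}(Y_t)-\Ih^{p,q}(Y_0)=N\,h^{p-2,q-2}(B),\qquad b_j(Y_t)-b_j(Y_0)=N\,b_{j-4}(B).$$
By the K\"unneth formula, $h^{p-2,q-2}(B)\ge 1$ for $2\le p,q\le n-2$, and $b_{j-4}(B)\ge 1$ for $4\le j\le 2n-4$.

The exceptional divisor over a node of $V_0$ is a smooth quadric threefold. It has Euler number $4$ and discrepancy $2$. By the definition of the stringy Euler number \cite{Bat}, and since $\chi(V_0)=\chi(V_t)-N$,
$$\chi_{\st}(V_0)=\chi(V_0\setminus\Sigma)+\tfrac43N=\chi(V_t)-\tfrac23N .$$
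Consequently, $\chi_{\st}(Y_t)-\chi_{\st}(Y_0)=\tfrac23(-2)^{n-4}N$. The theorem follows by taking $d$ large.
\end{proof}

\section{A family of flips}\label{FLIP}

\noindent
In this section we realize a given degeneration of hypersurfaces as the flipping locus of a smooth family. Let $G_t=\{g_t=0\}\subset\PP^{a-1}$ be a pencil of hypersurfaces of degree $d\ge 3$ whose general member is smooth. We assume that there is an integer $b\ge 2$ with
\begin{equation}\label{range}
\dim \Sing G_0<b<a-d .
\end{equation}
In particular, $a\ge 6$.

\subsection*{The ambient varieties}
Grade $S=\CC[x_1,\dots,x_a,y_1,\dots,y_b,z]$ by
$$\deg x_i=(1,0),\qquad \deg y_j=(0,1),\qquad \deg z=(1,1).$$
Consider the smooth projective toric varieties
$$P^-=\{x\ne0,\ (y,z)\ne 0\}/(\CC^*)^2,\qquad P^+=\{y\ne0,\ (x,z)\ne 0\}/(\CC^*)^2 .$$
They are the two small resolutions of the projective cone over $\PP^{a-1}\times\PP^{b-1}$, and the map to the cone is given by $\OO(1,1)$. Their nef cones are
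$$\mathrm{Nef}(P^-)=\langle (1,0),(1,1)\rangle,\qquad \mathrm{Nef}(P^+)=\langle (1,1),(0,1)\rangle .$$
The exceptional loci are $\Pi^-=\{y=0\}\cong\PP^{a-1}$ and $\Pi^+=\{x=0\}\cong\PP^{b-1}$. The bundle $\OO(i,j)$ restricts to $\OO(i-j)$ on $\Pi^-$ and to $\OO(j-i)$ on $\Pi^+$.

The blowups $\sigma_\pm:\widetilde P\to P^\pm$ along $\Pi^\pm$ coincide, and their exceptional divisor is $D=\Pi^-\times\Pi^+$. Pulling back the divisors $x_1=0$ and $y_1=0$, we find
\begin{equation}\label{compare}
\sigma_-^*\OO(i,j)=\sigma_+^*\OO(i,j)\otimes\OO\big((j-i)D\big).
\end{equation}

\subsection*{The hypersurfaces}
Fix $e\ge 1$, and let $r$ be a general element of degree $(d+e,e)$ of the ideal $(y_1,\dots,y_b)\subset S$.

\begin{defn}\label{defflip}
Let $X_t\subset P^-$ and $Y_t\subset P^+$ be the hypersurfaces with equation
$$f_t=z^eg_t(x)+r(x,y,z).$$
They have dimension $n=a+b-2$.
\end{defn}

\begin{prop}\label{flip}
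Over a neighborhood $T$ of $0$, the $X_t$ form a smooth family and the $Y_t$ are locally factorial and terminal. Moreover, the following hold for all $t\in T$.
\begin{itemize}
\item[(1)] If $e>a+1-d$, then $X_t$ is of general type and $Y_t$ is its unique minimal model.
\item[(2)] If $e=1$, then $X_t$ is a Fano manifold of Picard number two, and $X_t\dashrightarrow Y_t$ is a flip.
\end{itemize}
\end{prop}

\begin{proof}
The part of degree $(d+e,e)$ of the ideal $(y_1,\dots,y_b)$ is $\sum_j y_jS_{(d+e,e-1)}$, and $\OO(d+e,e-1)$ is basepoint-free on $P^-$. By Bertini's theorem, $X_0$ is smooth outside $\Pi^-$. Near $\Pi^-$ we may set $z=1$, so that
$$f_0\equiv g_0(x)+y_1r_1(x)+\dots+y_br_b(x)\pmod{(y_1,\dots,y_b)^2},$$
where the $r_j$ are general forms of degree $d+1$. A singular point of $X_0$ on $\Pi^-$ is thus a point of $\Sing G_0$ at which all the $r_j$ vanish. There is no such point, since $\dim\Sing G_0<b$. Hence $X_t$ is smooth for $t$ near $0$. It is connected because it is an ample divisor.

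We have $X_t\cap\Pi^-=G_t$, which has codimension $b\ge 2$ in $X_t$. Every monomial of $f_t$ involves $x$, so $Y_t$ contains $\Pi^+$, which has codimension $a-1\ge5$ in it. Since $Y_t\setminus\Pi^+=X_t\setminus G_t$ is smooth, $Y_t$ is normal and locally factorial by Lemma \ref{fact}, and $X_t\dashrightarrow Y_t$ is an isomorphism in codimension one. By adjunction, the canonical class of both varieties is the restriction of
$$\OO(i,j),\qquad\text{where } i=d+e-a-1 \text{ and } j=e-b-1 .$$
By \eqref{range}, $j-i=a-d-b>0$. By \eqref{compare}, on a common resolution the pullback of $K_{X_t}$ exceeds that of $K_{Y_t}$ by an effective exceptional divisor. Thus, every exceptional divisor has at least as large a discrepancy over $Y_t$ as over the smooth variety $X_t$. Hence $Y_t$ is terminal.

(1) Here $0<i<j$, so $K_{Y_t}$ is ample, and Lemma \ref{uniq} applies.

(2) Here $-K_{X_t}$ is the restriction of $\OO(a-d,b)$, which is ample on $P^-$. The Picard number is two by the Lefschetz theorem. The bundle $\OO(1,1)$ contracts exactly $G_t\subset X_t$ and $\Pi^+\subset Y_t$. The canonical class is negative on the former and positive on the latter.
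\end{proof}

\subsection*{The monodromy}
Put $T^\circ=T\setminus\{0\}$, and let $\cY\to T^\circ$ be the total space of the $Y_t$. We shrink $T$ so that the $G_t$ are smooth for $t\in T^\circ$, and so that the strata of a Whitney stratification of $\cY$ are smooth over $T^\circ$. Then the intersection complex $\IC_{\cY}$ restricts to that of each fiber, and the groups $\IH^j(Y_t)$ form local systems on $T^\circ$. We normalize $\IC_\cY$ to be $\QQ$ in degree zero on the smooth locus.

\begin{prop}\label{monodromy}
The monodromy operators of $\IH^a(Y_t)$ and $H^{a-2}(G_t)$ around $t=0$ have the same nontrivial Jordan blocks.
\end{prop}

\begin{proof}
For $t\in T^\circ$, the hypersurface $X_t$ is transverse to $\Pi^-$. Hence $W_t=\sigma_-^{-1}(X_t)$ is the blowup of $X_t$ along $G_t$. It is smooth, and its exceptional divisor is $G_t\times\Pi^+$. We compute the local system $H^a(W_t)$ in two ways. We will use that, for $j\ne a-2$, the local system $H^j(G_t)$ is constant, since it is zero or spanned by a power of the hyperplane class.

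First, the blowup formula gives
\begin{equation}\label{first}
H^a(W_t)\cong H^a(X_t)\oplus\bigoplus_{i=1}^{b-1}H^{a-2i}(G_t).
\end{equation}
The summand $H^a(X_t)$ has trivial monodromy around $0$, because the $X_t$ form a smooth family over $T$. The summands with $i\ge2$ are constant.

Second, let $\cW\to T^\circ$ be the total space of the $W_t$. The morphism $\sigma_+:\cW\to\cY$ is an isomorphism outside $\Gamma=\Pi^+\times T^\circ$, and its fiber over a point $(y,t)\in\Gamma$ is $G_t$. The decomposition theorem \cite[6.2.5]{BBD} gives
$$R\sigma_{+*}\QQ_{\cW}\cong \IC_{\cY}\oplus\cK ,$$
where $\cK$ is a direct sum of shifted perverse sheaves supported on $\Gamma$. By proper base change, the cohomology sheaf $\cK^j$ is a direct summand of the local system $H^j(G_t)$ on $\Gamma$. As $\Gamma$ is smooth, it follows that $\cK\cong\bigoplus_j\cK^j[-j]$. Moreover, $\cK^j$ is constant for $j\ne a-2$.

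After a shift by $\dim \cY$, the complexes $R\sigma_{+*}\QQ_\cW$ and $\IC_\cY$ are Verdier self-dual. Hence so is $\cK$. Since $\Gamma$ has codimension $a-1$ in $\cY$, this means that $\cK^j$ is dual to $\cK^{2(a-1)-j}$. In particular, $\cK^{a-2}$ is dual to $\cK^a$, so it is constant too. Pushing forward to $T^\circ$, we obtain
\begin{equation}\label{second}
H^a(W_t)\cong \IH^a(Y_t)\oplus(\text{a constant local system}).
\end{equation}
The proposition follows from \eqref{first}, \eqref{second} and the uniqueness of the Jordan form.
\end{proof}

\section{Proof of Theorem C}\label{PROOFC}

\noindent
Condition \eqref{range} requires many variables compared with the degree. We arrange this by adding Fermat terms.

\begin{lemma}\label{join}
Let $h_t(x')$ and $w_t(x'')$ be families of forms of degree $d$ in disjoint sets of $k\ge2$ and $l\ge 2$ variables. Assume that they define smooth hypersurfaces $Z_t$ and $Z'_t$ for $t$ in a punctured disc, and let $G_t=\{h_t+w_t=0\}$. Then
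$$H^{k-2}_{\prim}(Z_t)\otimes H^{l-2}_{\prim}(Z'_t)$$
is a direct summand of the local system $H^{k+l-2}_{\prim}(G_t)$.
\end{lemma}

\begin{proof}
For a form $h$ of degree $d$, let $M(h)=\{h=1\}$ be its Milnor fiber, on which $\mu_d$ acts by scalars. We have $M(h_t)/\mu_d=\PP^{k-1}\setminus Z_t$, so the Gysin sequence gives
$$H^{k-1}(M(h_t))^{\mu_d}\cong H^{k-2}_{\prim}(Z_t).$$
The same holds for $w_t$ and for $h_t+w_t$. By the join theorem \cite{Oka}, the map
$$M(h_t)*M(w_t)\to M(h_t+w_t),\qquad (x',s,x'')\mapsto\big(s^{1/d}x',(1-s)^{1/d}x''\big),$$
where $0\le s\le 1$, is a homotopy equivalence. It is $\mu_d$-equivariant and continuous in $t$. Hence
$$H^{k+l-1}(M(h_t+w_t))\cong H^{k-1}(M(h_t))\otimes H^{l-1}(M(w_t))$$
as local systems with a $\mu_d$-action. The tensor product of the invariant parts is a direct summand of the invariant part of the tensor product.
\end{proof}

\begin{proof}[Proof of Theorem C]
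Let $h_t(x_1,\dots,x_k)$ be the equation of $Z_t$. Choose $b\ge2$ with $b>\dim\Sing Z_0$. Then choose $l\ge 2$ with $a=k+l>d+b$, and set
$$g_t=h_t+x_{k+1}^d+\dots+x_a^d .$$
We have $\Sing G_t=\Sing Z_t$, so the general $G_t$ is smooth and \eqref{range} holds. The primitive cohomology of the Fermat hypersurface in $l$ variables has dimension
$$\frac{(d-1)^l+(-1)^l(d-1)}{d}>0 .$$
By Lemma \ref{join}, $H^{k-2}_{\prim}(Z_t)$ is a direct summand of $H^{a-2}(G_t)$. The rest of $H^*(Z_t)$ has trivial monodromy. By Proposition \ref{monodromy}, every nontrivial Jordan block of the monodromy of $H^*(Z_t)$ occurs in that of $\IH^a(Y_t)$. Proposition \ref{flip} gives the family of general type for $e>a+1-d$, and the family of Fano manifolds for $e=1$.

Now let $Z_t$ be a general pencil of plane cubics through a nodal cubic $Z_0$. The monodromy of $H^1(Z_t)$ is a unipotent Jordan block $J$ of size two. We may take $b=2$ and any $l\ge3$. This gives monodromy of infinite order in every dimension $n=l+3\ge6$.

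Finally, let $h_t$ be the sum of $\nu$ copies of this pencil in disjoint sets of variables. By Lemma \ref{join}, the monodromy of $H^*(Z_t)$ has $J^{\otimes\nu}$ as a direct summand. It therefore has a Jordan block of size $\nu+1$.
\end{proof}

\section{Historical remarks and open questions}

\noindent
The individual contractions in this paper are of familiar kinds. For $m=2$, the morphism $\widetilde V_0\to V_0$ is a contraction of a smooth fourfold with isolated two-dimensional fibers. Such contractions were studied by Andreatta and Wi\'sniewski \cite{AW}. If moreover $d=3$, then $\widetilde V_t$ is the quadric surface bundle attached to a cubic fourfold containing a plane, which Voisin used in \cite{Voi86}. The map $X_t\dashrightarrow Y_t$ of Section \ref{FLIP} is a hypersurface in a standard toric flip, in the spirit of \cite{Brown}. Our contribution concerns the behavior of these maps in families and its consequences for minimal models.

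\medskip
Theorem A should be compared with the problem of filling in a nodal degeneration of even dimension by a smooth fiber, to which Voisin \cite{Voi90} found obstructions. In that problem the general fiber is kept fixed. Proposition \ref{smoothness} shows that a smooth filling can exist once the general fiber is blown up.

\medskip
Wi\'sniewski \cite{Wis09} proved that the nef cone is constant in smooth families of Fano manifolds. De Fernex and Hacon \cite{dFH} asked when the whole Mori chamber decomposition is constant, and Totaro \cite{Tot} showed that it need not be for terminal Fano varieties. Our examples do not decide this question for Fano manifolds. They do show that Wi\'sniewski's argument, which uses the topological triviality of the family, cannot simply be repeated in the next chamber. By Theorem C, the flipped family need not be trivial even on intersection cohomology.

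\medskip
We do not decide whether Theorem A has an analogue for threefolds, or whether the monodromy in Theorem C can have infinite order when $n\le5$. The numbers $\Ih^{0,q}(Y_t)=h^{0,q}(X_t)$ are always constant. Hence, up to symmetry and duality, the only Hodge numbers whose invariance Theorem B leaves undecided are the $\Ih^{1,q}$.

\end{document}
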